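\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\title{\bf Tight Bounds for Reconfiguration in Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how far fairness must be relaxed in order to move between two EF1 allocations of $m$ indivisible goods among $n$ agents, one exchange at a time.
Frank and Suksompong showed that no constant $k$ allows every intermediate allocation to be envy-free up to $k$ goods (EF$k$).
We determine the optimal $k$ up to an additive constant: it is $m/8+O(1)$ for two agents, $m/2+O(1)$ for three agents, and exactly $m-4$ for four or more agents when $m\ge 12$.
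In contrast, if all bundles have the same size, or if transfers are also allowed, the optimal worst-case $k$ is $\Theta(\sqrt n)$, however many goods there are.
We also prove that deciding whether two EF$k$ allocations are connected by an EF$k$ path is PSPACE-complete for all fixed $n\ge2$ and $k\ge1$, and that shortest paths can have length $2^{\Omega(m)}$.
Along the way, we show that \textsc{Subset Sum Reconfiguration} is PSPACE-complete, answering a question of Ito and Demaine.
\end{abstract}

\section{Introduction}

When indivisible goods are divided among agents, some envy is usually unavoidable.
A standard way to quantify it is \emph{envy-freeness up to $k$ goods (EF$k$)}, which asks that any envy disappear once $k$ goods are taken out of the envied bundle.
For additive utilities, the strongest of these notions, EF1, can always be met \citep{LiptonMaMo04,Budish11}.

In many applications the goods already have owners, and a new allocation has to be phased in gradually.
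\citet{IgarashiKaSu24} modeled this as a reconfiguration problem, in which one EF1 allocation is to be turned into another by pairwise exchanges.
They found that EF1 cannot always be maintained along the way, and asked whether EF$k$ can be for some constant~$k$.
\citet{FrankSu26} answered this negatively.
Their counterexamples need $k$ to be about $m/24$ for two agents and about $m/4$ for three, where $m$ is the number of goods.
They also proved that the existence of an EF1 path is NP-hard to decide for two agents, and gave positive results for special classes of utilities and allocations when transfers are permitted.

This leaves three basic questions.
How large must $k$ actually be?
Does the impossibility survive if the bundles have equal sizes, or if goods can be transferred?
And what is the exact complexity of the problem for a fixed number of agents?
We address all three for arbitrary additive utilities.

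\subsection{Overview of Results}

Let $K(n,m)$ be the least positive integer $k$ such that, in every instance with $n$ agents and $m$ goods, any two EF1 allocations with the same size vector are connected by an EF$k$ path of exchanges.
In Section~\ref{sec:existence}, we prove that for $m\ge12$,
\[
\Big\lfloor \frac m8\Big\rfloor\le K(2,m)\le\Big\lfloor \frac m8\Big\rfloor+5,\qquad
\frac m2-3\le K(3,m)\le\frac m2+1,\qquad
K(n,m)=m-4\ \text{ for } n\ge4.
\]
For two agents, we in fact determine the optimal $k$ for each size vector, again up to an additive~$5$.
We do not know the exact values of $K(2,m)$ and $K(3,m)$.

In Section~\ref{sec:complexity}, we show that the existence of an EF$k$ path between two EF$k$ allocations is PSPACE-complete for all fixed $n\ge2$ and $k\ge1$, with or without transfers.
For $k=1$, this strengthens the NP-hardness result of \citet[Thm.~4.1]{FrankSu26} and settles their question about membership in NP, unless $\mathrm{NP}=\mathrm{PSPACE}$.
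The main step is the PSPACE-completeness of \textsc{Subset Sum Reconfiguration}, whose membership in NP was left open by \citet{ItoDe14}.
We also raise the lower bound on the length of shortest paths from $\Omega(m^2)$ \citep[Thm.~4.4]{FrankSu26} to $2^{\Omega(m)}$, which is optimal up to the constant in the exponent.

In Section~\ref{sec:transfers}, we consider equal bundle sizes and transfers.
In both cases the dependence on $m$ disappears, and the optimal worst-case $k$ is $\Theta(\sqrt n)$.
Thus, transfers overcome the impossibility for every fixed number of agents, but no single $k$ works for all numbers of agents.

\subsection{Further Related Work}

\citet[Thm.~3.1]{ManurangsiSu26} measured envy additively, with every good worth at most~$1$.
They showed that two allocations with the same size vector and envy at most $\xi$ are connected by a \emph{shortest} exchange path with envy at most $\xi+O(n^2)$.
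Such a bound does not yield EF$k$, because the envied bundle may consist of goods of very small value.
Conversely, our paths need not be shortest.
Discrepancy theory, which we use in Section~\ref{sec:transfers}, was applied to EF$k$ for groups of agents by \citet{ManurangsiSu22}.

\citet{IgarashiKaSu24} proved that EF1 reconfiguration is PSPACE-complete when the number of agents is part of the input.
\citet{CardinalDeEp18} established PSPACE-completeness for a version of subset sum in which the sum stays fixed and three items may change at once, and for walking in the hypercube subject to a constant number of linear inequalities.
Our result shows that two parallel inequalities suffice.
Unlike theirs, our reduction uses exponentially large numbers.

\section{Preliminaries}
\label{sec:prelims}

An \emph{instance} has a set $N=\{1,\dots,n\}$ of $n\ge2$ agents, a set $M$ of $m$ goods, and a nonnegative additive utility function $u_i$ for each agent~$i$.
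A \emph{partial allocation} $\cA=(A_1,\dots,A_n)$ is a list of disjoint, possibly empty bundles of goods, and it is an \emph{allocation} if the bundles cover~$M$.
Its \emph{size vector} is $(|A_1|,\dots,|A_n|)$, and it is \emph{exactly-balanced} if these sizes are equal.
Agent~$i$ is \emph{EF$k$} if for every~$j$, some set $S\subseteq A_j$ with $|S|\le k$ satisfies $u_i(A_i)\ge u_i(A_j\setminus S)$.
A partial allocation is EF$k$ if every agent is, and \emph{envy-free} if $S$ can always be taken empty.

In an \emph{exchange}, two agents swap one good each; in a \emph{transfer}, one agent hands a good to another.
An \emph{EF$k$ path} is a sequence of EF$k$ allocations in which consecutive allocations differ by an exchange.
In the \emph{exchange-and-transfer setting}, they may differ by a transfer instead.

We identify sets with their indicator vectors, and write $x(S)=\sum_{g\in S}x_g$ and $z^+=\max\{z,0\}$.
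The \emph{ranking} of a utility function~$u$ lists the goods in nonincreasing order of value, with ties broken in a fixed way.
A \emph{prefix} is an initial segment of a ranking.
For a nonempty prefix~$P$, let $\alpha_P\ge0$ be the value of its last good minus the value of the next good (taken as $0$ if there is none).
Then
\begin{equation}
\label{eq:prefix}
u(x):=\sum_g u(g)x_g=\sum_P\alpha_P\,x(P).
\end{equation}
Deleting the $k$ highest-ranked goods of a bundle $S$ leaves $(|S\cap P|-k)^+$ of its goods in each prefix~$P$.

We twice use the following \emph{continuity principle}.
For $\lambda\in[0,1]$, let $\cG_\lambda$ be a nonempty set of allocations, any two of which are connected by an EF$k$ path.
Suppose that for every $\lambda$, the set $\cG_{\lambda'}$ meets $\cG_\lambda$ for all $\lambda'$ sufficiently close to~$\lambda$.
Then $\cG_0$ and $\cG_1$ are connected by an EF$k$ path, because the connected component containing $\cG_\lambda$ is locally constant in~$\lambda$.

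\section{Optimal Relaxations}
\label{sec:existence}

In this section, only exchanges are allowed.
We start with two agents.
The lower bound below refines the construction of \citet[Thm.~3.1]{FrankSu26}, which is also built around one valuable good that must change hands.
For the upper bound, we find a path of fractional allocations and round it using matroids.

\begin{theorem}
\label{thm:two}
Let $\ell\ge s\ge1$ and
\[
\kappa=\frac{s(\ell-s)}{\min\{\ell+s,\;2\ell-s\}}.
\]
For two agents, any two EF1 allocations with size vector $(\ell,s)$ are connected by an EF$(\lfloor\kappa\rfloor+5)$ path.
Moreover, some instance has two such allocations between which an EF$k$ path exists only if $k\ge\lfloor\kappa\rfloor$.
\end{theorem}

\begin{proof}
Let $\rho=s/\ell$, $\mu=\max\{1,2\rho\}$, and $\gamma=\mu(\ell-s)$.
Then $\kappa=s\gamma/(2s+\gamma)$.

\medskip
\emph{Lower bound.}
Take a set $X$ of $\ell-1$ goods, a set $Y$ of $s$ goods, and a good~$z$, with the following utilities.
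\begin{center}
\begin{tabular}{c|ccc}
 & $x\in X$ & $y\in Y$ & $z$\\ \hline
$u_1$ & $0$ & $1$ & $2s\ell$\\
$u_2$ & $s$ & $\ell$ & $2s\ell$
\end{tabular}
\end{center}
The initial allocation is $(X\cup\{z\},Y)$.
In the target allocation, agent~2 holds $z$ and $s-1$ goods of~$X$.
In both, the owner of $z$ has no envy, and the other agent has none once $z$ is removed.

Consider the first exchange that moves $z$ on an EF$k$ path, and suppose that agent~1 holds $t$ goods of $Y$ just before it.
At that point, agent~2 values agent~1's bundle without $z$ at $2t(\ell-s)-s$ more than her own.
Any $k-1$ further goods of agent~1 are worth at most $(k-1)\ell$ to agent~2, and also at most $(k-1)s+t(\ell-s)$.
Hence $2t(\ell-s)\le k\ell$ and $t(\ell-s)\le ks$, which together say that $t\gamma\le ks$.

Just after the exchange, agent~1 has utility at most $t+1$, while agent~2 holds at least $s-t$ goods that agent~1 values at $1$ or more.
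Hence $t+1\ge s-t-k$.
It follows that $(s-k-1)\gamma\le 2t\gamma\le2ks$, so $k\ge(s-1)\gamma/(2s+\gamma)>\kappa-1$.

\medskip
\emph{Upper bound.}
Let $k=\lfloor\kappa\rfloor+5$, and define $\varphi_j(a,b)=(b-j)^+-a=\max\{b-a-j,\,-a\}$.
By~\eqref{eq:prefix}, an agent who holds $S$ is EF$j$ exactly when $\sum_P\alpha_P\,\varphi_j(|S\cap P|,|P\setminus S|)\le0$, where $P$ ranges over her prefixes.
For $\lambda\ge0$,
\begin{equation}
\label{eq:compare}
a'\ge\lambda a\ \text{ and }\ b'-a'-k\le\lambda(b-a-1)
\quad\Longrightarrow\quad
\varphi_k(a',b')\le\lambda\varphi_1(a,b).
\end{equation}

We identify an allocation with the bundle of agent~2.
A \emph{fractional bundle} is a vector $x\in[0,1]^M$ with $x(M)=s$.
Let
\[
E(x)=\sum_Q\alpha_Q\,\varphi_k\big(x(Q),|Q|-x(Q)\big),
\]
where $Q$ ranges over agent~2's prefixes.
This function is convex, and it is nonincreasing in each $x(Q)$.
Let $\cF(x)$ be the family of bundles $S$ of size $s$ such that $|S\cap P|<x(P)+1$ for every prefix $P$ of agent~1.
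Call $x$ \emph{safe} if $E(x)\le0$ and agent~1 is EF$k$ in every allocation of~$\cF(x)$.

We claim that two allocations joined by a continuous curve of safe fractional bundles are connected by an EF$k$ path.
Fix a safe~$x$.
The sets $I$ with $|I\cap P|\le\lceil x(P)\rceil$ for all prefixes $P$ of agent~1 are the independent sets of a laminar matroid.
Every set $Q$ has rank at least $x(Q)$ in this matroid.
Indeed, let $I$ be a maximal independent subset of~$Q$, and let $P$ be the longest (possibly empty) prefix whose constraint is tight for~$I$.
Then $Q\setminus P\subseteq I$, so $|I|\ge x(P)+|Q\setminus P|\ge x(Q)$.
In particular, $\cF(x)$ is the family of bases.

Let $S^*$ be the basis chosen greedily according to agent~2's ranking.
For each of her prefixes~$Q$, the number $|S^*\cap Q|$ equals the rank of~$Q$, so $E(S^*)\le E(x)\le0$.
Every basis can be turned into $S^*$ by basis exchanges that replace a good with one that agent~2 ranks higher, and such exchanges never increase~$E$.
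Hence the set $\cG(x)=\{S\in\cF(x): E(S)\le0\}$ is nonempty and connected by EF$k$ paths.
Since $\cF(x)$ is defined by strict inequalities, $\cG(x)\subseteq\cG(x')$ for all $x'$ near~$x$.
A safe integral $x$ belongs to $\cG(x)$, so the claim follows from the continuity principle.

Next, let $\cA$ be EF1 with size vector $(\ell,s)$, and let $\tau^*=s/(2s+\gamma)\le1/2$.
Note that $\tau^*\gamma=(1-2\tau^*)s=\kappa$.
For $\tau\in[0,\tau^*]$, define $x^\tau$ as follows.
Put mass $1-\tau$ on each good of $A_2$ and mass $\tau\rho$ on each good of~$A_1$.
Then remove a total mass of $\min\{1,\tau s\}$ from $A_1$, emptying the goods in the order of agent~1's ranking, and spread it evenly over~$A_2$.
This is a continuous curve of fractional bundles with $x^0=A_2$.
We show that each $x=x^\tau$ is safe.

Consider a prefix $P$ of agent~1, with $a$ goods of $A_1$ and $b\le s$ goods of~$A_2$.
Then $x(P\cap A_1)=(\tau\rho a-1)^+$ and $x(P\cap A_2)\le\min\{b,(1-\tau)b+1\}$.
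Therefore
\begin{equation}
\label{eq:agentone}
\lceil x(P)\rceil\le b+\tau\rho a
\qquad\text{and}\qquad
2x(P)-|P|\le(1-2\tau)(b-a)+2.
\end{equation}
For $S\in\cF(x)$, let $a'=|P\setminus S|$ and $b'=|P\cap S|$.
By~\eqref{eq:agentone}, $a'\ge(1-2\tau)a$ and $b'-a'<(1-2\tau)(b-a)+4$.
As $k\ge5$, \eqref{eq:compare} applies with $\lambda=1-2\tau$.
Summing over~$P$ and using that $\cA$ is EF1, we see that agent~1 is EF$k$ in~$S$.

Now consider a prefix $Q$ of agent~2, with $a\le s$ goods of $A_2$ and $b\le\ell$ goods of~$A_1$.
Let $a'=x(Q)$, $b'=|Q|-a'$, and $\lambda=1-\tau\mu\in[0,1]$.
We have $a'\ge(1-\tau)a+(\tau\rho b-1)^+\ge\lambda a$, and
\begin{align*}
b'-a'&\le(1-2\tau\rho)b-(1-2\tau)a+2\\
&=\lambda(b-a)+\tau(\mu-2\rho)b+\tau(2-\mu)a+2
\;\le\;\lambda(b-a)+\tau\gamma+2.
\end{align*}
As $k\ge\kappa+3$, \eqref{eq:compare} applies again and yields $E(x)\le0$.
Thus $x$ is safe.

Finally, construct this curve for both the initial and the target allocation, and join the two points with $\tau=\tau^*$ by a line segment.
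By convexity and~\eqref{eq:agentone}, every $x$ on the segment satisfies $E(x)\le0$ and $2x(P)-|P|\le\kappa+2$ for all prefixes $P$ of agent~1.
For $S\in\cF(x)$, this gives $|P\cap S|-|P\setminus S|<\kappa+4\le k$, so every term in agent~1's EF$k$ condition is nonpositive.
The segment is therefore safe as well, and the claim completes the proof.
\end{proof}

\begin{corollary}
For $m\ge8$, we have $\lfloor m/8\rfloor\le K(2,m)\le\lfloor m/8\rfloor+5$.
\end{corollary}

\begin{proof}
With $\ell=m-s$, the number $\kappa$ is the larger of $s(m-2s)/m$ and $s(m-2s)/(2m-3s)$.
These are at most $m/8$ and $m/9$, because $(m-4s)^2\ge0$ and $(m-3s)^2\ge0$, respectively.
For $s=2\lfloor m/8\rfloor$, the first is at least $\lfloor m/8\rfloor$.
\end{proof}

With three agents, the worst case is different: two agents with small bundles must trade while both are on the verge of envying the third.
The same phenomenon underlies Theorem~3.6 of \citet{FrankSu26}.
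We show that the two agents may have to give up about half of their utility, but never more.

\begin{theorem}
\label{thm:three}
For $m\ge6$, we have $m/2-3\le K(3,m)\le\lfloor m/2\rfloor+1$.
\end{theorem}

\begin{proof}
For the lower bound, let $r=m-4$.
All agents value goods $a,b,c,d$ at $r-1,\,1,\,r/2,\,r/2$, respectively, and each good in a set $Z$ of size $r$ at~$1$.
The allocations $(\{a,b\},\{c,d\},Z)$ and $(\{c,d\},\{a,b\},Z)$ are envy-free.
On a path between them, consider the first exchange that moves $a$, $c$, or~$d$.
If it moves~$a$, then agent~1 is left with utility at most $r/2+1$; otherwise, agent~2 is.
Agent~3 always holds $r$ goods of value at least~$1$, so EF$k$ requires $r-k\le r/2+1$, that is, $k\ge m/2-3$.

\medskip
For the upper bound, let $\cA$ and $\cB$ be EF1 with size vector $(s_1,s_2,s_3)$, where $s_3$ is the largest entry, and let $k=\lfloor m/2\rfloor+1$.
Since $s_1,s_2<k$, only envy toward agent~3 matters, and we may assume that $s_3>k$.
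Fix $i\in\{1,2\}$, and let $v_1\ge\dots\ge v_m$ be her values for the goods.
Any bundle of size $s_3$ is worth at most $W=\sum_{t=k+1}^{s_3}v_t$ to her once its $k$ best goods are removed.
By EF1, both $u_i(A_i)$ and $u_i(B_i)$ are at least $\sum_{t=m-s_3+2}^m v_t$.
This sum contains the $s_3-k$ terms of~$W$, as well as $k-m+s_3-1\ge s_3-k$ earlier terms, so it is at least $2W$.
It thus suffices to find a path on which each $i\in\{1,2\}$ always has utility at least $\frac12\min\{u_i(A_i),u_i(B_i)\}$.

Suppose first that agents 1 and 2 simply have to swap two disjoint sets $X$ and $Y$ of size $p\ge1$, where agent~1 starts with~$X$.
Let $x$ be agent~1's favorite good in~$X$.
Divide $X\setminus\{x\}$ into $X_1$ and $X_2$ by letting the two agents pick alternately, with agent~2 first.
Then $|X_2|=\lfloor p/2\rfloor$ and $u_i(X_i\cup\{x\})\ge u_i(X)/2$ for $i\in\{1,2\}$.
With the roles reversed, divide $Y$ into $\{y\}$, $Y_1$, and $Y_2$ such that $|Y_1|=\lfloor p/2\rfloor$ and $u_i(Y_i\cup\{y\})\ge u_i(Y)/2$.
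Exchange $X_2$ with $Y_1$ one pair at a time, then $x$ with~$y$, and then $X_1$ with~$Y_2$.
At all times, agent $i$ holds $X_i\cup\{x\}$ or $Y_i\cup\{y\}$, so these goods give her at least $\frac12\min\{u_i(X),u_i(Y)\}$.

In general, for each good whose owner differs in $\cA$ and~$\cB$, draw an arc from its initial owner to its target owner.
Every agent has equal indegree and outdegree, so the arcs split into 2-cycles and triangles, with all triangles oriented the same way.
By symmetry, assume the orientation is $1\to2\to3\to1$.
A 2-cycle between agent~3 and an agent~$i$ is a single exchange.
We perform it at the very beginning if it does not lower $i$'s utility, and at the very end otherwise.
Agent~$i$ then has utility at least $u_i(A_i)$ throughout the opening phase and at least $u_i(B_i)$ throughout the closing phase.

For the middle phase, let $X$ be the set of goods that go from agent~1 to agent~2.
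Let $Y$ consist of the goods that go from 2 to~1, together with one \emph{composite} item per triangle.
The composite stands for the good $g$ that goes from 2 to~3 and the good $h$ that goes from 3 to~1; agent~2 values it at $u_2(g)$, and agent~1 at $u_1(h)$.
Then $|X|=|Y|$, and we apply the procedure above.
To exchange a good $x'\in X$ with a composite, agent~1 first gives $x'$ to agent~3 in return for~$h$, and agent~2 then gives $g$ to agent~3 in return for~$x'$.
In between, each of agents 1 and 2 holds either her previous bundle or her next one.
All other goods of these agents stay put during the middle phase, so each of them keeps at least half of the smaller of her utilities at the two ends of this phase.
\end{proof}

From four agents on, almost nothing can be guaranteed.

\begin{theorem}
\label{thm:four}
For $n\ge4$ and $m\ge12$, we have $K(n,m)=m-4$.
\end{theorem}

\begin{proof}
For the lower bound, take goods $g_1,g_2,g_3$, with indices modulo~$3$, and a set $Z$ of $m-3$ goods.
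Agent $i\in\{1,2,3\}$ values $g_i$ and $g_{i+1}$ at $m-3$ each, $g_{i+2}$ at~$0$, and each good of $Z$ at~$1$.
The other agents value nothing.
Agent $i\in\{1,2,3\}$ holds $g_i$ initially and $g_{i+1}$ in the target, while agent~4 holds $Z$ in both.
These allocations are envy-free.
After any exchange from the initial allocation, one of the first three agents has utility at most~$1$ and values each of agent~4's goods at $1$ or more.
Hence $k\ge m-4$.

For the upper bound, we may assume that some bundle has at least $m-3$ goods, so at most four bundles are nonempty.
In an EF1 allocation, an agent with an empty bundle values at most one good per bundle, so she is EF4 in every allocation and can be ignored.
If at most three bundles are nonempty, Theorem~\ref{thm:three} applies, since $\lfloor m/2\rfloor+1\le m-4$.

Otherwise, one agent holds $m-3$ goods and three agents hold one good each.
Call a good \emph{acceptable} to one of the latter agents if she values it at least as much as her fourth-worst good.
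By EF1, her initial and target goods are acceptable.
Conversely, she is EF$(m-4)$ whenever she holds an acceptable good, because the large bundle contains one of her four worst goods.
Each of the three agents has at least $m-3\ge9$ acceptable goods.
We can therefore assign them distinct acceptable goods outside their (at most six) initial and target goods.
Through exchanges with the large bundle, they first all move to these goods, and then to their targets.
\end{proof}

\section{Complexity and Path Length}
\label{sec:complexity}

Let \textsc{EF$k$ Reconfiguration} be the problem of deciding whether two given EF$k$ allocations are connected by an EF$k$ path.
In \textsc{Subset Sum Reconfiguration}, we are given items with positive integer sizes, an interval $[\underline t,\overline t]$, and two \emph{feasible} sets of items, that is, sets whose total size lies in the interval.
The question is whether one set can be turned into the other by adding or removing one item at a time while staying feasible.
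All numbers are written in binary.
Both problems are in PSPACE, since a path can be guessed step by step and $\mathrm{NPSPACE}=\mathrm{PSPACE}$ \citep{Savitch70}.

Our hardness proof passes through the following graphs.
For $T\subseteq\{0,\dots,7^d-1\}$, let $G_d(T)$ have the vertices $0,\dots,7^d-1$, written in base~$7$ with digit positions $0,\dots,d-1$.
There is an edge between $y$ and $y+7^j$ if digit $j$ of $y$ is at most~$5$ and the interval $[y,y+7^j]$ contains an element of~$T$.

\begin{lemma}
\label{lem:qbf}
For each fully quantified Boolean formula $\Phi$ in prenex form with $d-1$ quantifiers, there is a set $T=T(\Phi)$ containing $0$ and $7^d-1$ with the following properties.
\begin{enumerate}
\item[(i)] The vertices $0$ and $7^d-1$ are connected in $G_d(T)$ if and only if $\Phi$ is true.
\item[(ii)] If $\Phi$ is true and all quantifiers are universal, their distance is at least $2^{d-1}$.
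\item[(iii)] Given $\Phi$, membership in $T$ can be decided in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=1$, take $T=\{0,\dots,6\}$ if $\Phi$ is true, and $T=\{0,6\}$ otherwise.
For $d\ge2$, let $S_0$ and $S_1$ be the sets of the two formulas obtained by fixing the outermost variable, and write $\bot=0$ and $\top=7^{d-1}-1$.
We write a vertex as $(c,z)$, where the leading digit $c$ is its \emph{layer} and $z\in\{\bot,\dots,\top\}$.
Let $T=\{(c,z):z\in T_c\}$, where the sets $T_c$ depend on the outermost quantifier as follows.
\begin{center}
\begin{tabular}{c|ccccccc}
 & $T_0$ & $T_1$ & $T_2$ & $T_3$ & $T_4$ & $T_5$ & $T_6$\\ \hline
$\forall$ & $S_0$ & $\emptyset$ & $\{\top\}$ & $S_1$ & $\{\bot\}$ & $\emptyset$ & $\{\bot,\dots,\top\}$\\
$\exists$ & $S_0$ & $\{\bot\}$ & $\{\top\}$ & $S_1$ & $S_1$ & $S_1$ & $S_1$
\end{tabular}
\end{center}
In both cases, $T$ contains $(0,\bot)$ and $(6,\top)$.
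Each digit, read from the left, either fixes the next variable or leaves a trivial test on the remaining digits, which gives~(iii).

Layer $c$ is a copy of $G_{d-1}(T_c)$.
Moreover, $(c,z)$ is adjacent to $(c+1,z)$ exactly when $T_c$ has an element that is at least $z$ or $T_{c+1}$ has an element that is at most~$z$.
Write $H_b=G_{d-1}(S_b)$ for $b\in\{0,1\}$.
As $\bot,\top\in S_b$, the graphs of $\emptyset$, $\{\bot\}$, and $\{\top\}$ are subgraphs of both $H_0$ and~$H_1$.

In the universal case, the only edge between layers 1 and 2 is at $z=\top$, and the only edge between layers 4 and 5 is at $z=\bot$.
All other consecutive layers are joined at every~$z$.
A simple path from $(0,\bot)$ to $(6,\top)$ uses both bridges.
Ignoring the leading digit, its part before the first bridge is a walk from $\bot$ to $\top$ in~$H_0$, and its part between the bridges is a walk from $\top$ to $\bot$ in~$H_1$.
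Conversely, two such walks in layers 0 and 3 extend to a walk from $(0,\bot)$ to $(6,\top)$, since layer~6 is connected.
This proves the inductive step for (i) and~(ii).

In the existential case, layers 1 and 2 are joined exactly at $z\in\{\bot,\top\}$, and all other consecutive layers are joined at every~$z$.
A walk from $\bot$ to $\top$ in $H_0$ or $H_1$ therefore yields a walk from $(0,\bot)$ to $(6,\top)$.
Conversely, cut any walk of the latter kind at the edges between layers 1 and~2.
Ignoring the leading digit, each piece is a walk in $H_0$ or $H_1$ with both ends in $\{\bot,\top\}$, and some piece must lead from $\bot$ to~$\top$.
This proves the inductive step for~(i).
\end{proof}

We now simulate these graphs with subset sums.
The idea is that changing a digit requires moving an item almost as large as the feasible interval.
Such an item can move only if a second, freely movable group of items certifies a suitable element of~$T$.

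\begin{theorem}
\label{thm:subsetsum}
\textsc{Subset Sum Reconfiguration} is PSPACE-complete.
\end{theorem}

\begin{proof}
We reduce from deciding the truth of a quantified Boolean formula~$\Phi$, which is PSPACE-complete \citep{StockmeyerMe73}.
Let $d$ and $T$ be as in Lemma~\ref{lem:qbf}.

Represent each base-7 digit as a sum of six bits, and construct a polynomial-size NAND circuit that tests whether the represented number lies in~$T$.
A gate with inputs $a,b$ and output $c$ is evaluated correctly if and only if $a+b+2c+e=3$ for some bit~$e$.
Introduce such an equation, with a new bit~$e$, for each gate, and one more equation that sets the circuit's output to~$1$.
The two sides of each equation differ by at most~$3$ on any assignment of bits.
Multiplying the equations by distinct powers of~$4$ and adding them therefore gives a single equivalent equation $\sum_hf_hw_h=f$ in the bits~$w_h$.
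Let $t_h=7^j$ if $w_h$ is an input bit for digit~$j$, let $t_h=0$ otherwise, and let $t(w)=\sum_ht_hw_h$.
Then $T$ is the set of values $t(w)$ over all solutions~$w$.

Let $\Lambda=2\cdot7^d$ and $Q=\Lambda(f+\sum_hf_h+1)$.
The items are
\begin{itemize}
\item six \emph{digit items} of size $2Q-7^j$ for each $j\in\{0,\dots,d-1\}$;
\item a \emph{witness item} of size $\Lambda f_h+t_h$ for each bit $w_h$;
\item $12d+1$ \emph{ballast items} of size $Q$, in a fixed order.
\end{itemize}
Let $\underline t=12dQ+\Lambda f$ and $\overline t=\underline t+2Q$.
The initial set consists of all ballast items.
The target set consists of all digit items and the first ballast item.

Consider a set with $\delta$ digit items, $\beta$ ballast items, and witness items given by~$w$.
Let $y$ be the number whose digit $j$ counts the chosen digit items for position~$j$.
The total size of the set is $\underline t+\nu Q+\varepsilon$, where
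\[
\nu=2\delta+\beta-12d
\qquad\text{and}\qquad
\varepsilon=\Lambda\Big(\sum_hf_hw_h-f\Big)+t(w)-y.
\]
Since $|\varepsilon|<Q$, the set is feasible exactly when $\nu=1$, or $\nu=0$ and $\varepsilon\ge0$, or $\nu=2$ and $\varepsilon\le0$.
The initial and target sets have $\nu=1$.

Adding a digit item for position $j$ raises $\nu$ by~$2$ and lowers $\varepsilon$ by~$7^j$.
The sets before and after this step are thus both feasible exactly when the former has $\nu=0$ and $0\le\varepsilon\le7^j$.
If $w$ is not a solution, then $|\varepsilon|>7^d$.
So the condition on $\varepsilon$ says that $w$ is a solution and $y\le t(w)\le y+7^j$.
Consequently, along any feasible sequence, $y$ moves only along edges of $G_d(T)$.

Conversely, we can follow any walk in $G_d(T)$ from $0$ to $7^d-1$, returning to $\nu=1$ after each edge.
While $\nu=1$, witness items can be added and removed freely.
To move from $y$ to $y+7^j$, set $w$ to a solution with $t(w)\in[y,y+7^j]$, remove a ballast item, add the digit item, and remove another ballast item.
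To move in the other direction, choose $w$ in the same way and reverse these three steps.
Enough ballast is available because $\nu=1$ means $\beta=12d+1-2\delta$.
We always keep the first $\beta$ ballast items, and discard all witness items at the end, which yields the target set.
By Lemma~\ref{lem:qbf}(i), the answer is Yes if and only if $\Phi$ is true.
\end{proof}

For $n=2$ and $k=1$, the exchange-only part of the next theorem follows by combining Theorem~\ref{thm:subsetsum} with the reduction of \citet[Thm.~4.2]{FrankSu26}.
We adapt their construction so that it covers all $n$ and~$k$, as well as transfers.

\begin{theorem}
\label{thm:pspace}
For any fixed $n\ge2$ and $k\ge1$, \textsc{EF$k$ Reconfiguration} is PSPACE-complete, even for exactly-balanced initial and target allocations.
The same holds in the exchange-and-transfer setting.
\end{theorem}

\begin{proof}
Consider an instance of \textsc{Subset Sum Reconfiguration} with sizes $a_1,\dots,a_r$ of sum~$b$.
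We may assume that $0\le\underline t\le\overline t\le b$.
For each item~$h$, create two \emph{coding goods} $g_h^0$ and $g_h^1$, which agents 1 and 2 both value at $(2b+1)h$ and $(2b+1)h+a_h$, respectively.
Let $U$ be the total value of the coding goods, and let $Q=U+b+1$.
Add a set $X$ of $k+1$ goods and a set $Y$ of $2k+2$ goods, with the following base utilities.
\begin{center}
\begin{tabular}{c|cc}
 & $x\in X$ & $y\in Y$\\ \hline
$u_1$ & $(k+2)Q$ & $(k+1)Q$\\
$u_2$ & $(2k+2)Q$ & $Q$
\end{tabular}
\end{center}
Add $b-2\underline t$ to agent~1's utility for one good of~$X$, and $2\overline t-b$ to agent~2's utility for one good of~$Y$.
Both adjustments are at most $b$ in absolute value.
Let $s=r+2k+2$.
For each $i\ge3$, add a set $F_i$ of $s$ goods; agent~$i$ values each good of $F_i$ at~$1$ and each good of $X$ at~$s$.
Finally, add $k+1$ dummy goods.
All unspecified utilities are~$0$.

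Call an allocation \emph{anchored} if agent~1 holds~$X$, agent~2 holds~$Y$, and each agent $i\ge3$ holds~$F_i$.
Let $D$ be the value of agent~1's coding goods minus that of agent~2's.
In an anchored allocation, the agents $i\ge3$ are EF$k$, and the base utilities cancel in the EF$k$ conditions of agents 1 and~2.
Such an allocation is therefore EF$k$ exactly when $D\in[2\underline t-b,\,2\overline t-b]$, an interval of length at most~$2b$.

An anchored allocation \emph{represents} a set $R$ of items if agents 1 and 2 hold one good from each coding pair, with agent~1 holding $g_h^1$ exactly for $h\in R$.
In that case $D=2\sum_{h\in R}a_h-b$, so the allocation is EF$k$ if and only if $R$ is feasible.
Let the initial and target allocations represent the two given sets, with all dummy goods held by agent~1.
Every bundle then has size~$s$.
A feasible sequence of sets yields an EF$k$ path, by exchanging $g_h^0$ with $g_h^1$ whenever item $h$ is added or removed.

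Conversely, consider an exchange or transfer from an allocation representing a feasible set to an EF$k$ allocation.
If agent~1 gave away a good of~$X$, her utility would fall below $(k+1)(k+2)Q$, while agent~2 would hold at least $2k+2$ goods each worth at least $(k+1)Q$ to her.
This violates EF$k$, so agent~1 keeps~$X$.
If agent~2 gave away a good of~$Y$, her utility would fall below $(2k+2)Q$, and if an agent $i\ge3$ gave away a good of~$F_i$, her utility would fall below~$s$.
In both cases, the agent would have less than her value for a single good of~$X$, violating EF$k$.

The new allocation is therefore anchored, and $D$ changes by at most~$2b$.
Moving exactly one coding good, or exchanging coding goods from different pairs, changes $D$ by more than~$2b$.
Hence the operation either moves no coding good or exchanges the two goods of a pair.
It follows that every EF$k$ path yields a feasible sequence of sets that is no longer than the path.
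\end{proof}

A shortest path visits each of the $n^m$ allocations at most once.
Our reductions show that an exponential length can indeed be necessary, already for EF1 and two agents.

\begin{theorem}
For any fixed $n\ge2$ and $k\ge1$, and any positive integer~$q$, there is an instance with $O(q)$ goods and two exactly-balanced EF$k$ allocations such that an EF$k$ path between them exists, but every such path has length at least~$2^q$, even if transfers are allowed.
\end{theorem}

\begin{proof}
Let $\Phi$ consist of $q$ universal quantifiers followed by the constant ``true''.
The recursion in Lemma~\ref{lem:qbf} shows that membership in $T(\Phi)$ is decided by a constant-size automaton reading the digits from the left, and hence by a circuit of size $O(q)$.
The reductions in Theorems~\ref{thm:subsetsum} and~\ref{thm:pspace} then produce $O(q)$ goods.
An EF$k$ path exists, and any such path yields a walk of no greater length from $0$ to $7^{q+1}-1$ in $G_{q+1}(T(\Phi))$.
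The bound follows from Lemma~\ref{lem:qbf}(ii).
\end{proof}

\section{Balanced Allocations and Transfers}
\label{sec:transfers}

The lower bounds in Section~\ref{sec:existence} rely on bundles that differ greatly in size and cannot be evened out.
In this section, we show that once this obstacle is removed, the optimal relaxation is $\Theta(\sqrt n)$.

For binary utilities, \citet[Thm.~5.3]{FrankSu26} proved that transfers always allow an EF2 path.
A third utility value already rules out any constant.
Our proof builds on the classical discrepancy lower bound from Hadamard matrices (see \citealp{Spencer85}).

\begin{theorem}
\label{thm:sqrt-lower}
For any $n\ge5$, there is an instance with $n$ agents and utilities in $\{0,1,2\}$ that has two exactly-balanced envy-free allocations between which an EF$k$ path exists only if $k\ge\sqrt n/34$, even in the exchange-and-transfer setting.
\end{theorem}

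\begin{proof}
Let $L\ge2$ be the largest power of two with $4L-3\le n$, so that $L>n/8$.
There are $nL$ goods, including a set $Z$ of $L$ special goods.
Take an $L\times L$ Hadamard matrix with an all-ones row, with columns indexed by~$Z$.
For each of the other $L-1$ rows~$h$, two agents value each $z\in Z$ at $1+h_z$, and two further agents value it at $1-h_z$.
These $4(L-1)$ agents are distinct and do not include agent~1.
All other utilities are~$1$.

Initially, agent~1 holds $Z$ and every other agent holds $L$ ordinary goods.
In the target, agents 1 and 2 have swapped bundles.
In both allocations, every agent values every bundle at~$L$.

Each operation changes the number of special goods held by agent~1 by at most one.
An EF$k$ path therefore contains an allocation $\cC$ in which $S=C_1\cap Z$ has size $L/2$.
Since agent~1 values every good at~$1$, we have $|C_i|\le|C_1|+k$ for all~$i$.
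Fix a nonconstant row~$h$.
Two of its four agents value $C_1$ at $|C_1|+|h(S)|$, and each such agent~$i$ satisfies
\[
|C_1|+|h(S)|-2k\;\le\; u_i(C_i)\;\le\;|C_i|+|C_i\cap Z|\;\le\;|C_1|+k+|C_i\cap Z|.
\]
Thus $|h(S)|\le3k+e_h$, where $e_h$ is the smaller of the two numbers $|C_i\cap Z|$.
Only $L/2$ special goods lie outside~$C_1$, so $\sum_he_h\le L/4$.
By orthogonality, the sum of $h(S)^2$ over the nonconstant rows is $L|S|-|S|^2=L^2/4$.
The triangle inequality for the Euclidean norm now gives $L/2\le3k\sqrt L+L/4$.
Hence $k\ge\sqrt L/12\ge\sqrt n/34$.
\end{proof}

For the matching upper bound, we let the agents gradually release their goods into a common pool, which is divided by a picking sequence.
Suppose that $m=ns$.
An allocation is \emph{recursively balanced} if it can be produced in $s$ rounds, where in each round the agents, in some order, each pick a most valuable remaining good, with arbitrary tie-breaking.
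We use the following result.

\begin{theorem}[{\citealp[Thm.~3.3]{FrankSu26}}]
\label{thm:FS}
If $n$ divides~$m$, any two recursively balanced allocations are connected by a sequence of exchanges in which every allocation is recursively balanced, and hence EF1.
\end{theorem}

Applying it to artificial utilities reduces our task to one about partial allocations.

\begin{lemma}
\label{lem:pool}
Let $\cA$ be an allocation with all bundles of size~$s$.
Suppose that $\cA$ can be turned into the empty partial allocation by adding or removing one good at a time, such that every partial allocation along the way is EF$k$ and has bundle sizes that are at most $s$ and differ by at most~$c$.
Then $\cA$ is connected to a recursively balanced allocation by an EF$(k+c+2)$ path.
\end{lemma}

\begin{proof}
Fix $H>1+\max_{i,g}u_i(g)$.
For a partial allocation~$\cK$ in the sequence, call the goods outside $\cK$ its \emph{pool}, and define \emph{scores} as follows.
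Agent~$i$ gives the score $H$ to the goods of $K_i$, the score $0$ to the goods of $K_j$ for $j\ne i$, and the score $u_i(g)+1$ to each pool good~$g$.
When two consecutive partial allocations differ in a good~$g$, interpolate linearly between their scores; only the scores of $g$ change.
This yields a continuous family of instances.
Let $\cG_\lambda$ be the set of recursively balanced allocations for the scores at time $\lambda\in[0,1]$.
Then $\cG_0=\{\cA\}$, and $\cG_1$ is the set of recursively balanced allocations of the original instance.
By Theorem~\ref{thm:FS}, each $\cG_\lambda$ is connected by exchanges.
Strict preferences persist under small perturbations, so $\cG_{\lambda'}\subseteq\cG_\lambda$ for $\lambda'$ near~$\lambda$.
By the continuity principle, it remains to show that all these allocations are EF$(k+c+2)$ for the true utilities.

At any time, the scores are those of some $\cK$ in the sequence, except that one pool good $g$ may have altered scores, which lie strictly between $0$ and~$H$.
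We claim that each agent $i$ spends her first $|K_i|$ picks on $K_i$ and her other picks on the pool.
Suppose that this has held so far, and that the current picker has exhausted her own set.
Every other agent $j$ has at least as many picks left as there are goods left in~$K_j$.
Since the number of remaining goods equals the number of remaining picks, a pool good remains, and the picker takes one.
This proves the claim.

Now fix agents $i$ and~$j$.
Pair each pool good that $j$ picks in a round $t\ge|K_i|+2$ with the pool good that $i$ picks in round $t-1$.
This leaves at most $c+1$ of $j$'s pool goods unpaired.
In every pair, agent~$i$ weakly prefers her own good, except possibly in the one pair that contains~$g$.
The division of the pool is thus EF$(c+2)$, and $\cK$ is EF$k$ by assumption.
\end{proof}

To choose which goods to release, we round fractional bundles.
We use the partial coloring lemma of \citet[Thm.~4]{LovettMe15} in the following form, obtained by rescaling and letting their error parameter tend to zero.
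Let $x\in[0,1]^W$, let $S_1,S_2,\dots$ be finitely many subsets of~$W$, and let $c_1,c_2,\dots\ge0$ satisfy $\sum_te^{-c_t^2/16}\le|W|/16$.
Then some $x'\in[0,1]^W$ has at least half of its coordinates in $\{0,1\}$ and satisfies $|x'(S_t)-x(S_t)|\le c_t\sqrt{|S_t|}$ for all~$t$.
We combine this with the standard dyadic decomposition of intervals.

\begin{lemma}
\label{lem:round}
There is an absolute constant $C$ such that the following holds.
Consider a set of goods with $n$ rankings and one additional linear order, and let $x$ be a $[0,1]$-valued vector on it with at most $2n$ fractional coordinates.
Then there is a subset $R$ such that
\[
\big|\,|R\cap I\cap P|-x(I\cap P)\,\big|\le C\sqrt n
\]
for every initial segment $I$ of the additional order and every prefix $P$ of one of the rankings.
\end{lemma}

\begin{proof}
Let $W$ be the set of fractional coordinates, $w=|W|\ge1$, and $d=\lceil\log_2w\rceil$.
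For each of the $n+1$ orders and each \emph{level} $a\in\{0,\dots,d\}$, cut $W$ into at most $2^a$ blocks of $2^{d-a}$ consecutive goods, where the last block may be shorter.
Every initial segment of $W$ is a disjoint union of blocks, at most one per level.
A \emph{cell of type $(a,b)$} is the intersection of a level-$a$ block of the additional order with a level-$b$ block of a ranking.
There are at most $n2^{a+b}$ such cells, each of size at most $2w\cdot2^{-(a+b)/2}$.
Each set $I\cap P\cap W$ is a disjoint union of cells, at most one per type.

Give the cells of type $(a,b)$ the threshold $c_{a,b}=4\sqrt{\ln(64\cdot4^{a+b}n/w)}$.
The sum in the partial coloring lemma is then at most $\frac w{64}\sum_{a,b}2^{-a-b}\le\frac w{16}$.
We can therefore halve the number of fractional coordinates while changing each $x(I\cap P)$ by at most
\[
\sum_{a,b}c_{a,b}\sqrt{2w}\cdot2^{-(a+b)/4}=O\Big(\sqrt{w\ln(64n/w)}\Big).
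\]
Repeat this until $x$ is integral.
After $t$ repetitions, $w\le2n/2^t$, so the total change is $O\big(\sum_{t\ge0}\sqrt{n(t+1)/2^t}\big)=O(\sqrt n)$.
\end{proof}

The fractional bundles that we round are taken from low-dimensional faces of a polytope, an idea that goes back to the proof of the Steinitz lemma by \citet{GrinbergSe80}.

\begin{theorem}
\label{thm:sqrt-upper}
There is a function $k(n)=O(\sqrt n)$ such that in every instance with $n$ agents, any two exactly-balanced EF1 allocations are connected by an EF$k(n)$ path.
In the exchange-and-transfer setting, the same holds for any two EF1 allocations.
\end{theorem}

\begin{proof}
The second statement follows from the first by padding, as in \citet[App.~A]{IgarashiKaSu24}.
Add $(n-1)m$ goods of value zero, and use them to bring every bundle of both allocations to size~$m$.
When these goods are deleted from a path, each exchange becomes an exchange, a transfer, or no operation.
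For the first statement, Theorem~\ref{thm:FS} shows that it suffices to connect an EF1 allocation~$\cA$ with bundles of size~$s$ to a recursively balanced allocation.
We construct a sequence as in Lemma~\ref{lem:pool}.

Fix an agent~$j$.
On the goods of~$A_j$, let $v_j=u_j$, and for $i\ne j$, let $v_i$ be $u_i$ with the value of $i$'s favorite good in $A_j$ changed to zero.
By EF1, $v_i(A_j)\le u_i(A_i)$.
Consider the polytope
\[
\big\{x\in[0,1]^{A_j}\;:\; s\cdot v_i(x)=x(A_j)\cdot v_i(A_j)\text{ for all }i\in N\big\}.
\]
The all-ones vector is a vertex, and the zero vector is the unique minimizer of $x(A_j)$.
Hence these two vertices are joined by a path of edges along which $x(A_j)$ strictly decreases.
Parametrize this path as $x^j(\theta)$, where $\theta=x(A_j)/s$.
Then $v_i(x^j(\theta))=\theta v_i(A_j)$ for all~$i$.
Since the polytope is cut out of the cube by $n$ equations, each $x^j(\theta)$ has at most $n+1$ fractional coordinates.

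Choose $1=\theta_0>\dots>\theta_T=0$ such that $\|x^j(\theta_t)-x^j(\theta_{t+1})\|_1\le1$ for all $j$ and~$t$.
Fix a linear order on each~$A_j$.
Apply Lemma~\ref{lem:round}, with this order and the rankings of $v_1,\dots,v_n$, to round $x^j(\theta_t)$ to a set~$R^j_t$; we take $R^j_0=A_j$ and $R^j_T=\emptyset$.
In \emph{stage}~$t$, we turn $R^j_t$ into $R^j_{t+1}$ for one agent $j$ after another, through the hybrid sets
\[
S_j=(R^j_{t+1}\cap I)\cup(R^j_t\setminus I),
\]
where $I$ runs through the initial segments of the fixed order.
Each step changes at most one good.
Let $c=\lceil3C\sqrt n\rceil+1$.
Using the bound of Lemma~\ref{lem:round} three times, we see that throughout stage~$t$, every current set $S_j$ satisfies $\big||S_j\cap P|-x(P)\big|\le c$ for all prefixes~$P$, where $x=x^j(\theta_t)$.

Let $K_j$ consist of $S_j$ and the $c$ goods of $A_j\setminus S_j$ that agent~$j$ ranks highest (all of them, if there are fewer than~$c$).
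When $S_j$ changes by one good, $K_j$ changes by at most one good.
For every prefix $P$ of~$v_j$, either $K_j\supseteq P$ or $|K_j\cap P|=|S_j\cap P|+c$.
In both cases $|K_j\cap P|\ge x(P)$, so $u_j(K_j)\ge\theta_tu_j(A_j)$ by~\eqref{eq:prefix}.

Also, $|K_j\cap P|\le x(P)+2c$ for every prefix $P$ of every~$v_i$.
By~\eqref{eq:prefix}, deleting the $2c$ goods of $K_j$ ranked highest by $v_i$ leaves a set whose $v_i$-value is at most
\[
\theta_tv_i(A_j)\le\theta_tu_i(A_i)\le u_i(K_i).
\]
Deleting one more good accounts for the difference between $v_i$ and~$u_i$.
Hence $(K_1,\dots,K_n)$ is EF$(2c+1)$.
Taking $P=A_j$ shows that all its bundle sizes lie in $[\theta_ts,\theta_ts+2c]$.

The sequence starts at $\cA$ and ends with bundles of size at most~$c$.
We remove the remaining goods one at a time, which trivially maintains EF$c$.
Lemma~\ref{lem:pool} now provides an EF$(4c+3)$ path, as required.
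\end{proof}

The same proof also bounds additive envy.
If every good is worth at most~$1$ and $\cA$ has envy at most~$\xi$, then the estimates above, which use EF1 only in the final comparison, give $u_i(K_j)-u_i(K_i)\le\xi+2c+1$, and the pool adds at most $2c+2$.
For exactly-balanced allocations, the bound $\xi+O(n^2)$ of \citet{ManurangsiSu26} therefore improves to $\xi+O(\sqrt n)$ if the path is not required to be shortest.

\end{document}
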